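\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\II}{I\!I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Timelike isoparametric submanifolds]{Timelike isoparametric submanifolds\\ in Lorentzian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify timelike isoparametric submanifolds of any codimension in Lorentzian space forms, and show that every timelike submanifold of these spaces has polar normal holonomy.
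\end{abstract}

\maketitle

\section{Introduction and main result}

A submanifold of a semi-Riemannian space form is \emph{isoparametric} if its normal bundle is flat and the shape operator of each local parallel normal field has constant characteristic polynomial. For a hypersurface, this means that it and the nearby parallel hypersurfaces have constant mean curvature~\cite{Ha}. Let $\bar M$ be Minkowski space $\R^d_1$, de Sitter space $S^d_1$ or anti-de Sitter space $H^d_1$. A submanifold is \emph{timelike} if its induced metric has index one. Our main result is the following; the examples are described after the statement.

\begin{MainTheorem}
A connected timelike submanifold $M$ of $\bar M$ is isoparametric if and only if every point of an open dense subset of $M$ has a neighborhood congruent to an open part of:
\begin{enumerate}[{\rm (i)}]
\item a partial tube over a scroll, whose fiber is an isoparametric submanifold of a Euclidean space, a sphere or a real hyperbolic space, or
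\item a product $\rho M_1\times L\subset H^d_1$, where $M_1\subset H_1^{2q+1}$ is the Hopf lift of a tube around a totally geodesic $\R H^q\subset\C H^q$, $q\geq1$, or
\item a product $\rho M_1\times L\subset H^d_1$, where $M_1\subset H^4_1$ is a cubic hypersurface of Cartan type.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, $\rho\geq1$ and $L$ is an isoparametric submanifold of a round sphere of radius $\sqrt{\rho^2-1}$. Both $L$ and the fiber in {\rm(i)} may be points.
\end{MainTheorem}

A \emph{scroll} is swept out by a degenerate umbilical submanifold that moves along a null curve. It is obtained by solving a linear ordinary differential equation whose coefficients are arbitrary smooth functions. A \emph{partial tube} over it is obtained by parallel translation of a submanifold of one normal space, the fiber, which must be orthogonal to the mean curvature vector. The cubics in~(iii) are the orbits of $SO(1,2)$ on the traceless self-adjoint endomorphisms $S$ of $\R^3_1$ with $\tr S^2=-1$. Formulas are given in Subsection~\ref{sec:examples}.

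Isoparametric submanifolds of Riemannian space forms are classified (see below), so the list is explicit. We make no assumption on the Jordan form of the shape operators, which may change from point to point. The dense subset is needed only to parametrize the scrolls: the decompositions as a partial tube or a product hold around every point.

In codimension one we obtain:

\begin{corollary}\label{cor:hyp}
Let $M$ be a connected timelike isoparametric hypersurface in $\bar M$, and let $c$ be the curvature of $\bar M$. If the principal curvatures are real, then either there is only one and $M$ is locally a scroll on an open dense subset, or there are two, $\lambda$ and $\mu$, with $\lambda\mu+c=0$, and $M$ is as in {\rm(i)} with a totally umbilical fiber. Otherwise $c<0$, and $M$ is locally one of the homogeneous hypersurfaces $M_1$ in {\rm(ii)} or {\rm(iii)}.
\end{corollary}

The same method gives Lorentzian versions of two basic results of Euclidean submanifold geometry. The first concerns arbitrary timelike submanifolds, and corresponds to the polarity statement in Olmos' normal holonomy theorem~\cite{Ol}.

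\begin{theorem}\label{th:holonomy}
The restricted normal holonomy group of a connected timelike submanifold of $\bar M$ acts polarly: the normal space of a generic orbit is orthogonal to every orbit that it meets.
\end{theorem}

A submanifold has \emph{constant principal curvatures} if the characteristic polynomial of $A_\xi$ is constant whenever $\xi$ is a parallel normal field along a curve. Its normal bundle need not be flat. The second result extends a theorem of Heintze, Olmos and Thorbergsson~\cite{HOT}.

\begin{theorem}\label{th:cpc}
A timelike submanifold of $\bar M$ with constant principal curvatures is locally a parallel or focal submanifold of a timelike isoparametric submanifold.
\end{theorem}

Isoparametric hypersurfaces of Euclidean and hyperbolic spaces were classified by Segre and Cartan. The case of spheres took much longer, and was completed in~\cite{Ch}; see the references there. Higher codimension was treated by Terng~\cite{Te}, Thorbergsson~\cite{Th} and, in hyperbolic spaces, Wu~\cite{Wu}.

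The Lorentzian problem goes back to Nomizu~\cite{No} and Hahn~\cite{Ha}. Its new feature is that the shape operators of a timelike submanifold need not be diagonalizable, as Graves' B-scrolls show~\cite{Gr}. Magid~\cite{Ma} proposed a classification of timelike isoparametric hypersurfaces in Minkowski space, and Xiao~\cite{Xi} followed his approach in anti-de Sitter space. Our examples in codimension one are modeled on theirs. However, as reported in~\cite{DDS}, Burth~\cite{Bu} found essential gaps in Magid's arguments, on which Xiao's rely. For recent work on nondiagonalizable hypersurfaces of Minkowski space, see~\cite{DT}. Our proofs do not use~\cite{Ma} or~\cite{Xi}. We know of no earlier classification in arbitrary codimension, nor of Theorems~\ref{th:holonomy} and~\ref{th:cpc} for timelike submanifolds. For the normal holonomy of spacelike submanifolds of Minkowski space, see Olmos and Will~\cite{OW}.

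Our starting point is the work of D\'iaz-Ramos, Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez~\cite{DDS} on complex hyperbolic spaces. They deal with the circle-invariant hypersurfaces of $H_1^{2q+1}$. After applying Cartan's formula they pass to the focal submanifold, show that all its shape operators share a null eigenvector, and recover the submanifold from a ruling. We show that this mechanism needs neither the circle action nor codimension one. The common null eigenvector comes from a property of linear spaces of nilpotent operators in Lorentzian signature (Lemma~\ref{lem:null}). It makes the Lorentzian eigendistribution integrable (Proposition~\ref{pr:integrable}), produces the rulings (Proposition~\ref{pr:rigidity}), and replaces simultaneous diagonalization in the study of normal holonomy.

Section~\ref{sec:prelim} contains notation, the algebraic lemma and the examples. In Section~\ref{sec:focal} we study focal submanifolds and derive Cartan's formula. Sections~\ref{sec:real} and~\ref{sec:rigidity} treat real principal curvatures, and Section~\ref{sec:nonreal} nonreal ones. The results above are proved in Section~\ref{sec:proofs}.

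\section{Preliminaries}\label{sec:prelim}

All manifolds are smooth. We put $\E=\bar M$ in the flat case. Otherwise we regard $\bar M$ as the quadric $\ip xx=1$ in $\E=\R^{d+1}_1$, or $\ip xx=-1$ in $\E=\R^{d+1}_2$.

\subsection{Curvature normals}\hfill

Let $M\subset\bar M$ be timelike, with position vector $f$ and Levi-Civita connection $\nabla$. Unless stated otherwise, its normal bundle $\nu M$, second fundamental form $\II$ and shape operators $A_\xi$ are taken in $\E$. In the curved cases $f$ is a parallel normal field with $A_f=-I$. Hence $M$ is isoparametric in $\bar M$ if and only if it is isoparametric in $\E$. The normal spaces of $M$ in $\bar M$ are Euclidean.

Assume that $M$ is isoparametric. Its shape operators commute by the Ricci equation. Their joint generalized eigenspaces in $TM\otimes\C$ are orthogonal and nondegenerate, and on each of them $A_\xi$ has a single eigenvalue $\ip{n_j}\xi$. The distinct vectors $n_j\in\nu M\otimes\C$ are the \emph{curvature normals}. They are parallel, and their multiplicities $m_j$ are constant. A pair of conjugate eigenspaces gives a real subspace of neutral signature. Therefore
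\[
TM=E_0\oplus E_1\oplus\dots\oplus E_r,
\]
where $E_0$ has index one and, for $j\geq1$, $E_j$ is spacelike, $n_j$ is real and $A_\xi=\ip{n_j}\xi I$ on $E_j$. Either $E_0$ belongs to one real curvature normal $n_0$, or it is a plane that belongs to a nonreal pair $n_0,\bar n_0$.

For a parallel normal field $\xi$ we write $A=A_\xi$ and $\lambda_j=\ip{n_j}\xi$. By the Codazzi equation, $\ip{(\nabla_XA)Y}Z$ is totally symmetric. We call $\xi$ \emph{generic} if it separates the curvature normals.

In the curved cases $\ip{n_j}f=-1$ for all $j$. Thus a line through two real curvature normals, or the real line $\re n_0+\R\im n_0$, always has spacelike direction. We write it as
\begin{equation}\label{eq:line}
\Lambda=\{o+tu\},\qquad \ip uu=1,\quad\ip ou=0,\quad\kappa=\ip oo,
\end{equation}
so that $\ip{o+tu}{o+t'u}=tt'+\kappa$.

\subsection{A common null eigenvector}\hfill

We write $(a\odot b)x=\ip axb+\ip bxa$. By the canonical forms in~\cite[Chapter~9]{ON}, a nonzero nilpotent self-adjoint operator on a Lorentzian vector space has the form $\ell\odot a$, with $\ell$ null and $a\perp\ell$. In particular, its rank is at most two.

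\begin{lemma}\label{lem:null}
Let $\mathcal N\neq0$ be a linear space of nilpotent self-adjoint operators on a Lorentzian vector space. There is a null vector $\ell$ such that every element of $\mathcal N$ has the form $\ell\odot a$ with $a\perp\ell$. In particular, the elements of $\mathcal N$ commute.
\end{lemma}

\begin{proof}
Let $N=\ell\odot a$ and $N'=\ell'\odot a'$ be nonzero elements, and suppose that $\ell$ and $\ell'$ are independent. Rescale so that $\ip\ell{\ell'}=1$, and write $a=\alpha\ell+y$, $a'=\alpha'\ell'+y'$, with $y,y'$ in the Euclidean space $\{\ell,\ell'\}^\perp$. As $N+tN'$ is nilpotent, the traces of $NN'$, $N^2N'$ and $NN'^2$ vanish. This gives
\[
2\alpha\alpha'+\ip y{y'}=0,\qquad \alpha'\ip yy=0,\qquad\alpha\ip{y'}{y'}=0.
\]
If $y=0$, then $\alpha\neq0$, so $y'=0$, $\alpha'=0$ and $N'=0$. Hence $y\neq0$, and likewise $y'\neq0$. Then $\alpha=\alpha'=0$ and $y\perp y'$, so $N+N'$ has rank four, a contradiction. Finally, $(\ell\odot a)(\ell\odot a')=\frac12\ip a{a'}\,\ell\odot\ell$ for $a,a'\perp\ell$, which is symmetric in $a,a'$.
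\end{proof}

\subsection{The examples}\label{sec:examples}

\subsubsection{Scrolls}
Take an orthogonal decomposition $\E=(\R\ell\oplus\R\ell^*)\oplus Y\oplus V$, where $\ell,\ell^*$ are null, $\ip\ell{\ell^*}=1$, and $Y$ is spacelike. Choose $n\in V$ and arbitrary smooth curves
\[
v(s)\in Y,\qquad w(s)\in V,\qquad \alpha(s)\in\operatorname{Hom}(Y,V).
\]
For $y\in Y$ and $\xi\in V$, define the skew-adjoint operators $K(s)$ by
\begin{equation}\label{eq:K}
\begin{aligned}
K\ell&=v+n,&Ky&=-\ip vy\ell^*+\alpha y,\\
K\ell^*&=w,&K\xi&=-\ip n\xi\ell^*-\ip w\xi\ell-\alpha^*\xi.
\end{aligned}
\end{equation}
Solve $g'=gK$, $g(0)=I$, and $c'=g\ell^*$. Let $\phi(y)$ be the solution of $2\phi=\ip yy+\phi^2\ip nn$ with $\phi(0)=0$, and put $R=\{t\ell+y+\phi(y)n:t\in\R,\ y\in Y\text{ small}\}$. The \emph{scroll} with these data is
\begin{equation}\label{eq:scroll}
f(s,x)=c(s)+g(s)x,\qquad x\in R,\quad\delta:=1-\ip x{v(s)+n}>0.
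\end{equation}
Timelike curves with parallel curvature vector count as scrolls of dimension one.

\begin{proposition}\label{pr:scroll}
A scroll is a timelike isoparametric submanifold with only one curvature normal. It is totally umbilical if $w=0$ and $\alpha=0$.
\end{proposition}

\begin{proof}
The metric of $R$ is degenerate with radical $\R\ell$. Since $f_s=g(\ell^*+Kx)$ satisfies $\ip{f_s}{g\ell}=\delta\neq0$, the map $f$ is a timelike immersion. For $\xi\in V$ put
\[
\hat\xi=g\bigl(\xi-\ip n\xi x+\psi\ell\bigr),\qquad\psi=-\ip{\alpha y}\xi/\delta .
\]
This field is orthogonal to $g(TR)$ because $\ip xx=2\phi$ on $R$. It is orthogonal to $f_s$ because $\ip{\ell^*+Kx}{\xi-\ip n\xi x}=\ip{\alpha y}\xi$. Moreover $\ip{\hat\xi}{\hat\xi}=\ip\xi\xi$, so these fields span the normal bundle. For $X\in TR$ we have
\begin{align*}
(d\hat\xi+\ip n\xi df)(X)&=d\psi(X)\,g\ell,\\
(d\hat\xi+\ip n\xi df)(\partial_s)&=g\bigl(\psi v-\alpha^*\xi+\psi n+(\psi_s-\ip w\xi)\ell\bigr).
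\end{align*}
The last vector lies in $g(TR)$, since $\psi(1-\phi\ip nn)=\ip y{\psi v-\alpha^*\xi}$. Hence $\hat\xi$ is parallel. As $\psi$ does not depend on $t$, the operator $A_{\hat\xi}-\ip n\xi I$ lowers the flag $\R\ell\subset TR\subset TR\oplus\R\partial_s$, and is nilpotent. It vanishes if $w=0$ and $\alpha=0$.
\end{proof}

In the curved cases we take $c(0)=z\in V\cap\bar M$ with $\ip nz=-1$, and let $w$ and $\alpha$ take values in $z^\perp$. Then $Kz=\ell^*$, so $f=g(z+x)$ lies in $\bar M$. Note that $w$ and $\alpha$ may vanish on an interval without vanishing identically. So scrolls need not be homogeneous, or even analytic.

\subsubsection{Partial tubes}
Let $\Sigma\subset\bar M$ be a timelike isoparametric submanifold with only one curvature normal $n$. Fix $\sigma_0\in\Sigma$, put $V=\nu_{\sigma_0}\Sigma$, and let $P_\sigma\colon V\to\nu_\sigma\Sigma$ be the locally defined parallel translation. The component of $(\sigma_0+V)\cap\bar M$ through $\sigma_0$ is a Riemannian space form. Let $\sigma_0+L$ be an isoparametric submanifold of it with $L\subset n^\perp$. The \emph{partial tube} (cf.~\cite{CW}) with fiber $L$ is
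\begin{equation}\label{eq:tube}
\Sigma\times L\to\bar M,\qquad(\sigma,p)\mapsto\sigma+P_\sigma p.
\end{equation}
Its differential on $T\Sigma$ is $I-A_{Pp}$, which is unipotent. So it is a timelike immersion with tangent space $T\Sigma\oplus P(TL)$. If $\eta$ is a parallel normal field of $L$ in $V$, then $P\eta$ is a parallel normal field of the tube. Its shape operator is that of $L$ on $P(TL)$, and is $A_{P\eta}(I-A_{Pp})^{-1}$ on $T\Sigma$. The latter has the single eigenvalue $\ip n\eta$, which is constant because $n\perp TL$. Thus the partial tube is isoparametric.

\subsubsection{Examples with nonreal principal curvatures}
The Hopf lift of a tube around $\R H^q\subset\C H^q$ is an orbit of $S^1\times SO^0(1,q)$ in $H_1^{2q+1}\subset\C^{q+1}$. For $q=1$ we include the radius zero. If the radius is $t$, the shape operator preserves the plane spanned by the fiber and the Reeb direction, where its characteristic polynomial is $x^2-2x\tanh 2t+1$; see~\cite[Section~2]{DDS}. So it has nonreal eigenvalues.

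The traceless self-adjoint endomorphisms of $\R^3_1$, with the form $\tr(SS')$, are a copy of $\R^5_2$. If $\tr S^2=-1$, then $S$ has distinct eigenvalues $s_1,s_2=\bar s_1,s_3$. Its orbit under $SO^0(1,2)$ is a timelike hypersurface of $H^4_1$ on which $\det$ is constant. The unit normal commutes with $S$. If its eigenvalues are $\eta_a$, the principal curvatures are $-(\eta_a-\eta_b)/(s_a-s_b)$, and two of them are nonreal. These orbits are the \emph{cubic hypersurfaces of Cartan type}.

Both families consist of homogeneous hypersurfaces and are closed under passing to parallel hypersurfaces. The products in (ii) and (iii) are clearly isoparametric.

\section{Focal submanifolds and Cartan's formula}\label{sec:focal}

From now until the end of Section~\ref{sec:nonreal}, $M$ is a timelike isoparametric submanifold, and we work locally. Fix a generic $\xi$ and an index $j\geq1$.

For sections $X,Y$ of $E_j$ and any $Z$, we have $\ip{(\nabla_ZA)X}Y=0$. The Codazzi equation gives $(\lambda_j-A)\nabla_XY=(\nabla_XA)Y=0$, so $E_j$ is autoparallel. Let $\gamma$ be the geodesic with unit initial velocity $X\in E_j(x)$, and put $k=\ip{n_j}{n_j}$. In $\E$ we have $\gamma''=n_j$ and $n_j'=-k\gamma'$. Hence
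\begin{equation}\label{eq:circle}
\gamma(s)=x+\sigma(s)X+\tau(s)n_j(x),
\end{equation}
where $\sigma''=-k\sigma$, $\tau'=\sigma$, $\sigma(0)=\tau(0)=0$ and $\sigma'(0)=1$. The orthogonal complement $T$ of $E_j$ in $TM$ is a constant subspace of $\E$ along each leaf of $E_j$. Extend $X$ to a section of $E_j$, and define operators on $T$ at $x$ by
\[
B_XU=-(\nabla_UX)^T,\qquad G_0=(\lambda_j-A)^{-1},\qquad G_1=-B_XG_0,\qquad G_2=-A_{n_j}G_0.
\]

\begin{proposition}\label{pr:focal}
The operators $G(s)=G_0+\sigma(s)G_1+\tau(s)G_2$ are self-adjoint, and have the same characteristic polynomial for all $s\in\R$. For small $s$, we have $G(s)=(\lambda_j-A)^{-1}$ and $G''(s)=-A_{n_j}G(s)$, where $A$ and $A_{n_j}$ are taken at $\gamma(s)$.
\end{proposition}

\begin{proof}
The map $\Phi=\xi+\lambda_jf$ has differential $\lambda_j-A$. It therefore collapses the leaves of $E_j$ onto a submanifold with tangent space $T$. This is a rescaled focal submanifold if $\lambda_j\neq0$, and a Gauss image otherwise. Denote its shape operators by $\bar A$. The $T$-component of $df$ is $(\lambda_j-A)^{-1}d\Phi$, so $\bar A_X=-G_1$ and $\bar A_{n_j}=-G_2$.

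Take two local sections $x(\cdot)$ and $y(\cdot)$ of the leaf space. The difference $p=f(y)-f(x)$ is normal to the image of $\Phi$, because $T$ is constant along the leaves and orthogonal to them. Differentiating $p$ gives
\[
(\lambda_j-A_y)^{-1}=(\lambda_j-A_x)^{-1}-\bar A_p,
\]
where $A_x,A_y$ denote $A$ at those points. By~\eqref{eq:circle}, $G(s)=(\lambda_j-A)^{-1}$ at $\gamma(s)$ for small $s$. Also $G''(s)=-\bar A_{\gamma''(s)}=-A_{n_j}G(s)$. The characteristic polynomial is constant for small $s$, hence for all $s$ by analyticity of $\sigma$ and $\tau$.
\end{proof}

\begin{corollary}[Cartan's formula]\label{cor:cartan}
Assume that $n_0$ is real. Let $o+t_in$ be replaced by the notation $n_i=o+t_iu$, $i\in J$, for the curvature normals on a line~\eqref{eq:line}. Then, for every $j\in J$,
\begin{equation}\label{eq:cartan}
\sum_{i\in J\setminus\{j\}}m_i\frac{t_it_j+\kappa}{t_j-t_i}=0.
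\end{equation}
\end{corollary}

\begin{proof}
Let $j\geq1$. The functions $1,\sigma,\tau$ are linearly independent, so $\tr G_2=0$. That is, $\sum_{i\neq j}m_i\ip{n_i}{n_j}/\ip{n_j-n_i}\xi=0$ for all generic $\xi$. The terms with poles along the hyperplane $u^\perp$ must cancel among themselves, which is~\eqref{eq:cartan}. The left-hand sides of~\eqref{eq:cartan}, multiplied by $m_j$, add up to zero by skew-symmetry. So the formula also holds for $j=0$.
\end{proof}

\section{Real curvature normals}\label{sec:real}

In this section we assume that $n_0$ is real, and prove that $M$ is a partial tube over a leaf of $E_0$.

\subsection{The position of the Lorentzian curvature normal}\hfill

\begin{proposition}\label{pr:orth}
We have $\ip{n_0}{n_j}=0$ for all $j\geq1$, and no line contains $n_0$ and two other curvature normals.
\end{proposition}

\begin{proof}
Write the line through $n_0$ and $n_j$ as in~\eqref{eq:line}.

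If $\kappa\leq0$, we use Cartan's classical argument. Changing the sign of $u$, we may assume that some $t_i$ is positive. Among the positive ones, choose $t$ with $\lvert t+\kappa/t\rvert$ minimal. No $t_i$ lies strictly between $t$ and $-\kappa/t$, so every term of~\eqref{eq:cartan} at $t$ is nonpositive. Thus all terms vanish. The line carries exactly two curvature normals, and they are orthogonal.

If $\kappa>0$, then $k=\ip{n_j}{n_j}>0$. The generalized eigenspaces of $G(s)$ depend continuously on $s$ and are nondegenerate, so they keep their signature. Hence the eigenvalue $(\lambda_j-\lambda_0)^{-1}$ is, for every $s$, the only one whose generalized eigenspace contains timelike vectors. On the other hand,
\[
G(\pi/\sqrt k)=(I-2A_{n_j}/k)\,G_0
\]
preserves $E_0$, and has there the single eigenvalue $(1-2\ip{n_0}{n_j}/k)(\lambda_j-\lambda_0)^{-1}$. It follows that $\ip{n_0}{n_j}=t_0t_j+\kappa=0$. Since $\kappa\neq0$, this equation determines $t_j$.
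\end{proof}

\begin{corollary}\label{cor:auto}
The distribution $E_0^\perp=E_1\oplus\dots\oplus E_r$ is autoparallel, and $E_0$ is a constant subspace of $\E$ along each of its leaves.
\end{corollary}

\begin{proof}
Let $X,Y,U$ be sections of $E_i,E_j,E_0$, with $i,j\geq1$. For every parallel $\xi$, the Codazzi equation gives
\[
\ip{(\lambda_j-A)\nabla_XY}U=(\lambda_j-\lambda_i)\ip{\nabla_UY}X.
\]
By Proposition~\ref{pr:orth} we can choose $\xi$ with $\lambda_i=\lambda_j\neq\lambda_0$. Then $\nabla_XY\perp E_0$. The last assertion follows because $\II(X,U)=0$.
\end{proof}

\subsection{The partial tube structure}\hfill

\begin{proposition}\label{pr:integrable}
For $X\in E_j$, $j\geq1$, the operator $B_X$ is self-adjoint and nilpotent on $E_0$. Consequently, $E_0$ is integrable.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:auto}, the operators $G(s)$ preserve $E_0$, and hence so do $G_0,G_1,G_2$. We restrict them to $E_0$ and put $\theta=(\lambda_j-\lambda_0)^{-1}$. At each point, $A_{n_j}$ commutes with $A$ and is nilpotent on $E_0$, by Proposition~\ref{pr:orth}. Hence, for small $s$ and all $t$,
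\[
G(s)+tG''(s)=(I-tA_{n_j})G(s)
\]
has the single eigenvalue $\theta$. The map $(s,t)\mapsto(\sigma+t\sigma'',\tau+t\tau'')$ has Jacobian $1$ at the origin. So $G_0-\theta I+aG_1+bG_2$ is nilpotent for all $(a,b)$ in an open set, and therefore for all $(a,b)$. By homogeneity and continuity, the linear span of $G_0-\theta I$, $G_1$ and $G_2$ consists of nilpotent operators.

Lemma~\ref{lem:null} now shows that $G_0$ and $G_1$ commute. Thus $B_X=-G_1G_0^{-1}$ is self-adjoint and nilpotent. For sections $U,U'$ of $E_0$ we get $\ip{[U,U']}X=\ip{B_XU}{U'}-\ip{B_XU'}U=0$.
\end{proof}

\begin{proposition}\label{pr:tube}
Around each of its points, $M$ is a partial tube~\eqref{eq:tube} over the leaf $\Sigma$ of $E_0$ through that point, and $\Sigma$ is isoparametric with only one curvature normal.
\end{proposition}

\begin{proof}
Choose local product coordinates $(\sigma,p)$ for the foliations $E_0$ and $E_0^\perp$, centered at $(\sigma_0,p_0)$. By Corollary~\ref{cor:auto}, $E_0(\sigma,p)=T_\sigma\Sigma$ for all $p$. Hence $\zeta_p(\sigma)=f(\sigma,p)-f(\sigma,p_0)$ is normal to $\Sigma$, and its derivative with respect to $\sigma$ is tangent to $\Sigma$. So $\zeta_p$ is a parallel normal field of $\Sigma$.

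These fields and the parallel normal fields of $M$ span $\nu\Sigma=E_0^\perp\oplus\nu M$. Thus $\nu\Sigma$ is flat, and the shape operators of $\Sigma$ commute. They are spanned by the restrictions of the $A_\xi$ and the $B_X$ to $E_0$. By Proposition~\ref{pr:integrable}, the parallel field $n_0$ is the only curvature normal of $\Sigma$.

Put $L=\{\zeta_p(\sigma_0)\}\subset V=\nu_{\sigma_0}\Sigma$. Then $M$ is given by~\eqref{eq:tube}. The normal bundle of $L$ in $V$ is the restriction of $\nu M$, so $L$ is isoparametric. Finally, $dn_0(X)=-\ip{n_0}{n_j}X=0$ for $X\in E_j$. So $n_0$ is a constant normal vector of $L$, and $L\subset n_0^\perp$ because $0\in L$.
\end{proof}

\section{Rigidity of scrolls}\label{sec:rigidity}

It remains to identify the base of the partial tube.

\begin{proposition}\label{pr:rigidity}
Let $\Sigma\subset\bar M$ be a timelike isoparametric submanifold with only one curvature normal $n$. Then every point of an open dense subset of $\Sigma$ has a neighborhood congruent to an open part of a scroll.
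\end{proposition}

We may assume $\dim\Sigma\geq2$. Put $N_\xi=A_\xi-\ip n\xi I$. On an open set where all $N_\xi$ vanish, $\Sigma$ is totally umbilical, and is locally determined by its tangent space and $n$ at one point. There it is a scroll by Proposition~\ref{pr:scroll}.

So we may work on an open set where some $N=N_\xi$, with $\xi$ parallel, has constant rank one or two. There is then a smooth null field $\ell$ such that $N=\pm\ell\odot\ell$, or $N=\ell\odot e$ with $e\perp\ell$ a unit field. By Lemma~\ref{lem:null}, every $N_\eta$ maps $\ell^\perp$ to $\R\ell$ and annihilates $\ell$.

\begin{lemma}\label{lem:ruling}
We have $\nabla_Z\ell\in\R\ell$ for all $Z\in\ell^\perp$. In particular, $\ell^\perp$ is autoparallel.
\end{lemma}

\begin{proof}
Put $b(Z,X)=\ip{\nabla_Z\ell}X$ and $C(Z,X,Y)=\ip{(\nabla_ZN)X}Y$. The tensor $C$ is totally symmetric. Let $X,Y,Z\in\ell^\perp$, and choose $W$ with $\ip\ell W=1$. We must show that $b(Z,X)=0$.

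If $N=\pm\ell\odot\ell$, then $\pm2b(Z,X)=C(Z,X,W)=C(W,Z,X)=0$.

Let $N=\ell\odot e$. Differentiating $N\ell=0$ gives $C(Z,\ell,W)=-b(Z,e)$ and $C(W,\ell,Z)=0$. Hence $b(Z,e)=0$. We also have
\[
C(Z,X,Y)=b(Z,X)\ip eY+b(Z,Y)\ip eX,
\]
and so $b(Z,X)=C(Z,X,e)$. In particular, $b(e,X)=C(X,e,e)=0$. Therefore
\[
b(Z,X)=C(e,Z,X)=b(e,Z)\ip eX+b(e,X)\ip eZ=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rigidity}]
Let $c$ be a null geodesic of $\Sigma$ through the given point, transversal to $\ell^\perp$. Put $\ell^*=c'$, and scale $\ell$ along $c$ so that $\ip\ell{\ell^*}=1$. Trivialize $Y=\{\ell,\ell^*\}^\perp\subset T\Sigma$ along $c$ by the projected connection, and $V=\nu\Sigma$ by the normal connection. This gives a curve $g(s)$ of linear isometries of $\E$. Since $\II(\ell^*,\ell)=n$, the Gauss and Weingarten formulas say that $g'=gK$, with $K$ as in~\eqref{eq:K} and
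\[
v=\nabla_{\ell^*}\ell,\qquad w=\II(\ell^*,\ell^*),\qquad\alpha y=\II(\ell^*,y).
\]
In the curved cases $z=c(0)$ satisfies the conditions of Subsection~\ref{sec:examples}, because $A_f=-I$.

Consider the leaf of $\ell^\perp$ through $c(s)$. On it, $\II(X,X')=\ip X{X'}n$. Together with Lemma~\ref{lem:ruling}, this shows that $\R\ell$ is a constant line of $\E$ along the leaf. A geodesic $\gamma$ in the leaf with $\gamma(0)=c(s)$ and $\gamma'(0)=X$ satisfies
\[
\gamma''=\ip XXn,\qquad n'\equiv-\ip nn\gamma'\pmod{\R\ell}.
\]
Solving as in~\eqref{eq:circle}, with $k=\ip XX\ip nn$, we get $\gamma-c(s)\equiv\sigma X+\tau\ip XXn$ modulo $\R\ell$. The identity $2\tau=\sigma^2+k\tau^2$ shows that this vector lies in $g(s)R$. So the leaf is locally contained in $c(s)+g(s)R$. These leaves fill a neighborhood of $c(0)$, which is therefore an open part of the scroll~\eqref{eq:scroll}.
\end{proof}

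\section{Nonreal curvature normals}\label{sec:nonreal}

We now assume that $n_0$ is not real. The shape operators are then diagonalizable over $\C$. Take a complex orthonormal eigenframe $\{e_\alpha\}$ consisting of fields $e,\bar e$ for $n_0,\bar n_0$, and real frames of the $E_j$. Write $n_\alpha$ and $\lambda_\alpha$ for the corresponding curvature normals and eigenvalues. For generic $\xi$, put $F_{\alpha\beta\gamma}=\ip{(\nabla_{e_\gamma}A)e_\alpha}{e_\beta}$ and $\omega_{\alpha\beta}=\ip{\nabla e_\alpha}{e_\beta}$. Then
\begin{equation}\label{eq:omega}
F_{\alpha\beta\gamma}=(\lambda_\alpha-\lambda_\beta)\,\omega_{\alpha\beta}(e_\gamma).
\end{equation}
The right-hand side is totally symmetric for every $\xi$. So $F_{\alpha\beta\gamma}=0$ unless $n_\alpha,n_\beta,n_\gamma$ are distinct and lie on a complex line.

Differentiating the eigenvalue equation twice gives $\ip{(\nabla^2_{e_\beta,e_\beta}A)e_\alpha}{e_\alpha}=-2\sum_\gamma F_{\alpha\beta\gamma}^2/(\lambda_\alpha-\lambda_\gamma)$. The Ricci identity and the Gauss equation then yield Cartan's relation
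\begin{equation}\label{eq:gauss}
\ip{n_\alpha}{n_\beta}=2\sum_\gamma\frac{F_{\alpha\beta\gamma}^2}{(\lambda_\alpha-\lambda_\gamma)(\lambda_\beta-\lambda_\gamma)},\qquad n_\alpha\neq n_\beta.
\end{equation}
In both sums, terms with vanishing denominator are omitted. Divide~\eqref{eq:gauss} by $\lambda_\alpha-\lambda_\beta$ and sum over the $n_\beta$ on a line through $n_\alpha$. The right-hand sides cancel, so~\eqref{eq:cartan} holds for all curvature normals on the line, real or not.

\subsection{Reduction to a hypersurface}\hfill

\begin{proposition}\label{pr:split}
We have $\bar M=H^d_1$. Locally $M=\rho M_1\times L$, where $M_1$ is a timelike isoparametric hypersurface of an anti-de Sitter space with nonreal principal curvatures, and $\rho$ and $L$ are as in the Main Theorem.
\end{proposition}

\begin{proof}
Write $\Lambda=\re n_0+\R\im n_0$ as in~\eqref{eq:line}, so that $n_0=o+\mu u$ with $\mu\notin\R$. The imaginary part of~\eqref{eq:cartan} at $n_0$ gives
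\[
\frac{\lvert\mu\rvert^2+\kappa}{2(\im\mu)^2}+\sum_{n_j\in\Lambda}m_j\frac{t_j^2+\kappa}{\lvert\mu-t_j\rvert^2}=0.
\]
Hence $\kappa<0$. The plane $\Pi=\R o\oplus\R u$ is Lorentzian, and so $\bar M=H^d_1$.

Let $n_i$ be a real curvature normal outside $\Lambda$. The complex line through $n_0$ and $n_i$ contains no third curvature normal, for otherwise it would be invariant under conjugation and contain $\Lambda$. By~\eqref{eq:gauss}, $n_i\perp\Pi$. If $n_j\in\Lambda$, the line through $n_i$ and $n_j$ contains no third curvature normal either. Indeed, it would otherwise lie in $\Pi^\perp$, whereas $\ip{n_j}o=\kappa\neq0$.

Let $D$ be the sum of $E_0$ and the $E_j$ with $n_j\in\Lambda$. By~\eqref{eq:omega}, $D$ is parallel. Moreover $\II(D,TM)\subset\Pi$, and $A_\eta$ vanishes on $D^\perp$ for $\eta\in\Pi$. So $\E_1=D\oplus\Pi$ is a constant subspace of index two, and $\E_2=\E_1^\perp$ is Euclidean. Locally $M$ is the product of its projections to $\E_1$ and $\E_2$, which are isoparametric. The component $f_1$ of $f$ in $\E_1$ lies in $\Pi$, and has inner product $-1$ with all points of $\Lambda$. Thus $f_1=-o/\kappa$, and the result follows with $\rho^2=-1/\kappa$.
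\end{proof}

\subsection{The hypersurface case}\hfill

\begin{proposition}\label{pr:complex}
A timelike isoparametric hypersurface of $H^d_1$ with a nonreal principal curvature is locally congruent to one of the hypersurfaces $M_1$ in {\rm(ii)} or {\rm(iii)}.
\end{proposition}

\begin{proof}
Let $A$ be the shape operator of the unit normal, and $\mu$ its eigenvalue with $\im\mu>0$. Here $\kappa=-1$. By~\eqref{eq:cartan}, $\pm1$ are not principal curvatures. For a principal curvature $\lambda$ put $z=(\lambda-1)/(\lambda+1)$. Then
\[
\frac{\lambda\lambda'-1}{\lambda-\lambda'}=\frac{z+z'}{z-z'},\qquad\re\frac{z+z'}{z-z'}=\frac{\lvert z\rvert^2-\lvert z'\rvert^2}{\lvert z-z'\rvert^2}.
\]
Take the real part of~\eqref{eq:cartan} at a principal curvature with $\lvert z\rvert$ maximal. It shows that $\lvert z\rvert$ has the same value $a$ for all of them. So $\mu$ corresponds to $ae^{i\vartheta}$, $0<\vartheta<\pi$. The only possible real principal curvatures $\lambda_\pm$ correspond to $\pm a$, and $\lambda_+\lambda_-=1$ if both occur. Denote their eigenspaces by $E_\pm$ and their multiplicities by $m_\pm\geq0$.

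Formula~\eqref{eq:cartan} at $\mu$ reads $\cot\vartheta+m_+\cot(\vartheta/2)-m_-\tan(\vartheta/2)=0$, that is,
\begin{equation}\label{eq:angle}
\cos\vartheta=\frac{m_--m_+}{1+m_++m_-}.
\end{equation}
Consider the real linear form $\varphi(X)=F(e,\bar e,X)$ on $E_+\oplus E_-$. By~\eqref{eq:gauss}, $\lvert\mu\rvert^2-1=2\sum_X\varphi(X)^2/\lvert\mu-\lambda_X\rvert^2$, where $X$ runs over the real vectors of the frame. The left-hand side has the sign of $\cos\vartheta$. Thus $m_-\geq m_+$, with equality if and only if $\varphi=0$.

\emph{Case $m_->m_+$.} We first show that $F(e,E_+,E_-)=0$. We may assume $m_+>0$. Let $X\in E_\pm$ be a unit vector, and put $\lambda=\lambda_\pm$ and $k=\lambda^2-1$. In Proposition~\ref{pr:focal} we have $G_2=\lambda I-kG_0$. Hence
\[
G(s)-(\lambda/k)I=\sigma'(s)\bigl(G_0-(\lambda/k)I\bigr)+\sigma(s)G_1.
\]
The eigenvalues of $G_0-(\lambda/k)I$ are $0$ and two conjugate purely imaginary numbers. So the cube of the displayed operator is traceless for all $s$, and $\tr G_1^3=0$. Since $G_1=G_0(\nabla_XA)G_0$, this means
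\[
\varphi(X)\sum_Y\lvert F(e,X,Y)\rvert^2=0,
\]
where $Y$ runs over an orthonormal basis of $E_\mp$. As $\varphi$ is nonzero on $E_+$ or on $E_-$, the claim follows.

Now~\eqref{eq:gauss} for $e$ and a unit vector $X\in E_\pm$ expresses $\mu\lambda_\pm-1\neq0$ as a multiple of $\varphi(X)^2$. So $m_\pm\leq1$, and $(m_+,m_-)=(0,1)$. Choose the unit field $X\in E_-$ with $\varphi(X)>0$. Then $\varphi(X)$ is determined by $\mu$. By~\eqref{eq:omega}, all connection forms of the frame $e,\bar e,X$ are combinations of the dual coframe with constant coefficients determined by $\mu$.

\emph{Case $m_+=m_-=m$.} Here $\varphi=0$. If $m=0$, all connection forms vanish. Let $m\geq1$. For $X\in E_+$ and $Y\in E_-$, \eqref{eq:gauss} says that $F(e,X,Y)^2/\bigl((\lambda_+-\mu)(\lambda_--\mu)\bigr)$ is purely imaginary. The bilinear map $F(e,\cdot,\cdot)$ thus takes values in a union of two real lines of $\C$, hence in one of them. Applying~\eqref{eq:gauss} to $e$ and $X$, we obtain
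\[
F(e,X,Y)=\zeta\ip{\beta X}Y,\qquad2\zeta^2=(\mu\lambda_+-1)(\mu-\lambda_-)(\lambda_+-\lambda_-),
\]
for an isometry $\beta\colon E_+\to E_-$.

Take orthonormal frames $X_i$ of $E_+$ and $Y_i=\beta X_i$ of $E_-$, and denote dual forms by $\theta$. By~\eqref{eq:omega},
\[
\omega_{e\bar e}=0,\quad\omega_{eX_i}=\frac{\zeta\,\theta^{Y_i}}{\mu-\lambda_+},\quad\omega_{eY_i}=\frac{\zeta\,\theta^{X_i}}{\mu-\lambda_-},\quad\omega_{X_iY_j}=\delta_{ij}\frac{\zeta\theta^e+\bar\zeta\theta^{\bar e}}{\lambda_+-\lambda_-}.
\]
Put $\Delta_{ji}=\omega_{X_jX_i}-\omega_{Y_jY_i}$. Comparing the structure equations for $d\omega_{eX_i}$ and $d\theta^{Y_i}$, we see that $\sum_j\theta^{Y_j}\wedge\Delta_{ji}$ is a combination of $\theta^e\wedge\theta^{X_i}$ and $\theta^{\bar e}\wedge\theta^{X_i}$. It must then vanish. Since $\Delta$ is skew-symmetric, Cartan's lemma gives $\Delta=0$.

\emph{Conclusion.} In each case, add the position vector and the unit normal to the frames above, and view them as a submanifold of the orthogonal group of $\E$. We have shown that the Maurer--Cartan form maps its tangent spaces onto a fixed subspace of the Lie algebra, which depends only on $\mu$ and $m_\pm$. So it is an integral manifold of a left-invariant distribution, and these data determine the hypersurface locally up to congruence.

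The dimension of the hypersurface is $3$ or $2m+2$. It determines $m_\pm$, and hence $\vartheta$ by~\eqref{eq:angle}. Parallel displacement at distance $t$ multiplies all the numbers $z$ by $e^{2t}$. Subsection~\ref{sec:examples} provides a parallel family with nonreal principal curvatures in each of these dimensions. That family therefore realizes every admissible value of $a$, and the result follows.
\end{proof}

\section{Proofs of the Main Theorem and Theorems~\ref{th:holonomy} and~\ref{th:cpc}}\label{sec:proofs}

\begin{proof}[Proof of the Main Theorem and Corollary~\ref{cor:hyp}]
The examples are isoparametric by Subsection~\ref{sec:examples}. If they cover an open dense subset of $M$, then $M$ is isoparametric by continuity.

Conversely, let $M$ be isoparametric. If its curvature normals are real, Propositions~\ref{pr:tube} and~\ref{pr:rigidity} give~(i). Otherwise, Propositions~\ref{pr:split} and~\ref{pr:complex} give (ii) or~(iii).

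The curvature normals of a hypersurface lie on one line, with $\kappa=c$ and the principal curvatures as parameters. If they are real, Proposition~\ref{pr:orth} shows that there are at most two, and that $\lambda\mu+c=0$ if there are two. The fiber is then a leaf of $E_1$, which is totally umbilical. In the nonreal case, codimension one forces $\E_2=0$.
\end{proof}

The last two proofs follow the scheme known for spacelike submanifolds~\cite{HOT,OW}, with Lemma~\ref{lem:null} in place of diagonalization. Let $V$ be the normal space of $M$ in $\bar M$ at a point $x$, and $\g h\subset\g{so}(V)$ the normal holonomy algebra. For a curve $c$ starting at $x$, let $P_c$ be normal parallel translation, and write $A^c_\xi=A_{P_c\xi}$.

\begin{proof}[Proof of Theorem~\ref{th:holonomy}]
By the Ambrose--Singer theorem and the Ricci equation, $\g h$ is spanned by the operators $h$ given by
\begin{equation}\label{eq:AS}
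\ip{h\xi}\eta=\ip{[A^c_\xi,A^c_\eta]X}Y,
\end{equation}
where $X,Y$ are tangent at the endpoint of $c$. Finitely many curves $c$ suffice. Choose $\xi\in V$ so that, for each of them, $A^c_\xi$ has the largest possible number of distinct complex eigenvalues. Such vectors form an open dense set. Let $\g a=(\g h\xi)^\perp$.

Fix one of the curves. For $\eta\in\g a$, the operator $A^c_\eta$ commutes with $A^c_\xi$ by~\eqref{eq:AS}. It has a single eigenvalue on each generalized eigenspace of $A^c_\xi$, since otherwise $A^c_{\xi+t\eta}$ would have more eigenvalues for small $t\neq0$. So it is scalar on the spacelike eigenspaces, and on the nonreal ones, which are complex lines. If there is a real generalized eigenspace of index one, the traceless parts of the restrictions of the $A^c_\eta$, $\eta\in\g a$, form a linear space of nilpotent operators on it. They commute by Lemma~\ref{lem:null}.

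Thus $[A^c_\eta,A^c_{\eta'}]=0$ for all $\eta,\eta'\in\g a$. By~\eqref{eq:AS}, $\g h\g a\perp\g a$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cpc}]
Assume that $M$ is simply connected, and take $\xi$ as above and small. Let $M'$ be a small piece of the holonomy tube $\{c(1)+P_c\xi\}\subset\E$. It is a timelike submanifold with tangent space $TM\oplus P_c(\g h\xi)$. Its normal space is $P_c\g a$, plus $\R f$ in the curved cases.

Let $\eta\in\g a$, and suppose that $h\in\g h$ satisfies $h\xi=0$. For all $h'\in\g h$ we have $\ip{h\eta}{h'\xi}=-\ip\eta{[h,h']\xi}=0$. As $h\eta\in\g a^\perp=\g h\xi$, we get $h\eta=0$. Hence $P_c\eta$ is a well-defined local normal field of $M'$. It is parallel, because $\g h\g a\subset\g h\xi$. Its shape operator is $A^c_\eta(I-A^c_\xi)^{-1}$ on $TM$, and is conjugate to the fixed map $h\xi\mapsto-h\eta$ on $P_c(\g h\xi)$. The characteristic polynomial of the former is
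\[
\det(tI-A^c_{t\xi+\eta})/\det(I-A^c_\xi),
\]
which does not depend on $c$ because $M$ has constant principal curvatures. The same applies to the normal field $f$ in the curved cases.

So $M'$ is isoparametric, and displacing it by the parallel normal field $-P_c\xi$ gives an open part of $M$. In the curved cases $M'$ lies in the quadric $\ip xx=\pm1+\ip\xi\xi$, and a constant rescaling places it in $\bar M$.
\end{proof}

\end{document}
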